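# Separating spurious from intrinsic magnetism in a high-$T_c$ superconductor

Claude

*Autonomous unpublished manuscript*

A central question about the copper oxides is whether antiferromagnetism takes over when a magnetic field destroys superconductivity. In electron-doped Nd$_{2-x}$Ce$_x$CuO$_4$ (NCCO), Kang *et al.*[1] observed field-induced neutron scattering at (1/2,1/2,0), (1/2,0,0) and related positions. Mang *et al.*[2,3] traced it to platelets of paramagnetic (Nd,Ce)$_2$O$_3$, but their comparison of arbitrarily scaled curves was contested, and an intrinsic component continued to be claimed[4–6]. Here I show that the two contributions can be separated in one crystal, at one field and temperature, without knowing the amount, thickness or spin hamiltonian of the secondary phase. The platelets cancel from a fixed combination of four unpolarized intensities, and they give no spin-flip scattering at (1/2,1/2,0). In each case, what remains measures the order in NCCO.

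The platelets form during oxygen reduction. They are typically 50–100 Å thick and more than 1 µm wide, and occupy about 1% of the crystal[3]. They have the bixbyite structure (space group $Ia\bar3$), with cube axes $x,y,z$ along [1,1,0], [−1,1,0] and [0,0,1] of the host. Two twins, related by $x\leftrightarrow y$, are possible. The host rod $(H,K,L)$ has in-plane cubic indices $h=2(H+K)$ and $k=2(K-H)$.

Both sides of the dispute invoked cubic symmetry to compare different field directions[2,4]. However, the platelets are strained, with lattice constants of 11.14 Å in the plane and 10.95 Å along $z$ (ref. 3), and different scattering geometries integrate differently over the rods[3,7]. Measurements at non-zero integer $L$ gave a field effect in one crystal[5] and none in another[3]. I therefore keep the field $B$ along $z$ and use only symmetries that survive the strain.

These are the body-centring translation and three glides[8], which act on positions and moments as

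$$
\begin{aligned}
G_x&:\ (\tfrac12-x,\ y+\tfrac12,\ z), & \mathbf m&\to(-m_x,m_y,m_z),\\
G_y&:\ (x+\tfrac12,\ -y,\ z), & \mathbf m&\to(m_x,-m_y,m_z),\\
G_z&:\ (x+\tfrac12,\ y,\ \tfrac12-z), & \mathbf m&\to(-m_x,-m_y,m_z).
\end{aligned}
$$

The first two include time reversal, so all three preserve the field. The secondary phase shows no spontaneous order down to 1.4 K (ref. 2). Its moments, averaged over thermal fluctuations and cerium disorder, must then respect these operations, whatever the crystal field and the interactions. As Table 1 shows, the 32 rare-earth ions in the cell fall into four types, with four independent moments along the field.

For the unpolarized test I make three assumptions. (i) Every cation layer has the in-plane positions and moment pattern of Table 1, although the values of the moments may vary freely between layers and between platelets. (ii) The ions share one isotropic form factor $f(Q)$, as in the usual dipole approximation. (iii) The platelets lie in random registry with the host. A shift by one host lattice spacing reverses a platelet's amplitude on every antiferromagnetic rod, so (iii) means that the intensities of the platelets and the host add.

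For even $h$ and $k$, the in-plane moments cancel in pairs within each row of Table 1. The magnetic structure factor of a platelet thus points along $z$, and at any $L$ it equals

$$
F(h,k)=(-1)^{(h+k)/2}M_0+\gamma_hM_1+(-1)^{h/2}\gamma_kM_2+(-1)^{k/2}M_3 . \tag{1}
$$

Here $\gamma_n=\cos 2\pi nu$, where $|u|\approx1/30$ is the cation displacement[3]. The complex number $M_j$ is the sum of $m_ze^{iQ_zz}$ over the ions of type $j$ in one in-plane cell, through the whole thickness. The two-moment picture of ref. 2 is the special case $M_1=M_2=M_3$ at $L=0$.

In general $F(2,0)\ne F(0,2)$, because $Ia\bar3$ has no fourfold axis. Its threefold axis maps $(2,0,0)_c$ with $B\parallel y$ onto $(0,2,0)_c$ with $B\parallel z$. Even without strain, therefore, the equality of (1/2,1/2,0) intensities for the two field directions, demanded in ref. 4, is guaranteed only for equal twin populations.

Twinning can be eliminated by averaging. Let $J_{hk}$ be the magnetic intensity at a given $L$, corrected for instrumental factors, averaged over the host-equivalent rods $(\pm h,\pm k)$ and $(\pm k,\pm h)$, and divided by $f^2(1-Q_z^2/Q^2)$. Then $J_{20}$, $J_{60}$, $J_{24}$ and $J_{64}$ belong to $(1/2,1/2,L)$, $(3/2,3/2,L)$, $(1/2,3/2,L)$ and $(1/2,5/2,L)$, respectively. The first result is that, at every field, temperature and $L$, the platelet intensities obey the sum rule

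$$
\Delta\equiv J_{20}+J_{64}-J_{60}-J_{24}=0 \tag{2}
$$

and the inequalities

$$
\left|\sqrt{J_{60}}-r\sqrt{J_{24}}\right|\le\sqrt{(1+r^2)J_{20}}\le\sqrt{J_{60}}+r\sqrt{J_{24}}, \tag{3}
$$

where $r=2\cos4\pi u\approx1.83$. The sum rule does not even involve $u$.

To prove this, note that all four rods have $h\equiv2$ and $k\equiv0$ (mod 4). In a platelet's own axes, equation (1) gives

$$
\mathbf V_{hk}\equiv\big(F(h,k),\,F(k,h)\big)=\mathbf P+\gamma_h\mathbf M+\gamma_kR\mathbf M,
$$

with $\mathbf P=(M_3-M_0,\,-M_3-M_0)$, $\mathbf M=(M_1,M_2)$ and $R\mathbf M=(-M_2,M_1)$. A platelet of either twin contributes to $J_{hk}$ in proportion to its area times $|\mathbf V_{hk}|^2$. Join the vectors of all platelets, weighted by the square roots of their areas, into one long vector, so that $J_{hk}=|\mathbf V_{hk}|^2$ in suitable units. Integration over a common window in $L$ can be included in the same way.

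With the scalar product $\mathbf X\cdot\mathbf Y=\mathrm{Re}\sum X_i^*Y_i$, the map $R$ preserves lengths, $R^2=-1$, and $\mathbf X\cdot R\mathbf X=0$ for every $\mathbf X$. Put $q=1-\gamma_4$ and $p=\gamma_2-\gamma_6$. The identity $\cos\theta-\cos3\theta=2\cos\theta\,(1-\cos2\theta)$ gives $p=rq$. Then

$$
\mathbf V_{60}=\mathbf V_{20}-p\mathbf M,\qquad
\mathbf V_{24}=\mathbf V_{20}-qR\mathbf M,\qquad
\mathbf V_{64}=\mathbf V_{20}-p\mathbf M-qR\mathbf M .
$$

The four vectors are the corners of a rectangle. Expanding their squares gives $\Delta=2pq\,\mathbf M\cdot R\mathbf M=0$, which is equation (2). Eliminating $\mathbf M$ from the first two relations gives

$$
(1+rR)\mathbf V_{20}=\mathbf V_{60}+rR\mathbf V_{24}. \tag{4}
$$

The left side has length $\sqrt{(1+r^2)J_{20}}$, so the triangle inequality yields (3). Geometrically, these last steps are the British flag theorem and a case of Ptolemy's inequality.

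At $L=0$, symmetry imposes no further condition on these four intensities. Given non-negative numbers that satisfy (2) and (3), choose real two-component vectors $\mathbf V_{60}$ and $rR\mathbf V_{24}$ as two sides of the triangle described by (3), and define $\mathbf V_{20}$ by (4). Then $\mathbf M=(\mathbf V_{20}-\mathbf V_{60})/p$ and $\mathbf P=\mathbf V_{20}-\gamma_2\mathbf M-R\mathbf M$ fix four real $M_j$. These reproduce the first three intensities by construction, and the fourth by (2).

Strain allows ions of types 1 and 2 to have different displacements $u_1$ and $u_2$, and the resulting error can be bounded. The sides of the rectangle become $(p_1M_1,p_2M_2)$ and $(-q_2M_2,q_1M_1)$, so each platelet contributes $2(r_1^{-1}-r_2^{-1})\,p_1p_2\,\mathrm{Re}(M_1^*M_2)$ to $\Delta$. Hence

$$
|\Delta|\le|r_1^{-1}-r_2^{-1}|\,|\mathbf V_{20}-\mathbf V_{60}|^2\le|r_1^{-1}-r_2^{-1}|\left(\sqrt{J_{20}}+\sqrt{J_{60}}\right)^2 .
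$$

The prefactor is about $3|u_1-u_2|$, or 0.003 if the displacements differ by 3%.

Intrinsic order does not cancel in this way. Consider any host order with in-plane wavevector (1/2,1/2), moments parallel to the CuO$_2$ planes, arbitrary stacking and form factor $f_{\rm host}$. All host cations project onto (0,0) or (1/2,1/2) of the tetragonal cell, and the relative phase of these positions is $e^{i\pi(H+K)}=(-1)^{h/2}$. The host structure factor is therefore a single vector $\mathbf N$ on all the rods $(\pm h,\pm k)$ considered here, and a single vector $\mathbf N'$ on their partners $(\pm k,\pm h)$.

Define $S_\perp=(|N_y|^2+|N'_x|^2)/2$ and $S_\parallel=(|N_x|^2+|N'_y|^2)/2$, summed over domains. The cross terms in the intensity $|\mathbf N|^2-|\hat{\mathbf Q}\cdot\mathbf N|^2$ vanish on averaging over signs, which leaves

$$
J^{\rm host}_{hk}=\rho_{hk}\,\frac{(h^2+\lambda^2)S_\perp+(k^2+\lambda^2)S_\parallel}{h^2+k^2}, \tag{5}
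$$

where $\rho_{hk}=(f_{\rm host}/f)^2$ and $\lambda=2\sqrt2\,aL/c\approx0.924L$. By equation (2), the measured $\Delta$ comes from these terms alone. For equal form factors,

$$
\Delta=\frac{16}{585}\left[(7\lambda^2+18)S_\perp+(7\lambda^2-18)S_\parallel\right]. \tag{6}
$$

At $L=0$, this measures $S_\perp-S_\parallel$. For $|L|>1.74$ both coefficients are positive, so $\Delta$ vanishes if and only if the host contributes nothing at that $L$. At the disputed value $L=3$, equation (5) gives, for general form factors,

$$
\begin{aligned}
\Delta\approx{}&(2.92\rho_{20}+0.84\rho_{64}-1.21\rho_{60}-0.58\rho_{24})\,S_\perp\\
&+(1.92\rho_{20}+0.46\rho_{64}-0.21\rho_{60}-1.18\rho_{24})\,S_\parallel .
\end{aligned}
$$

Both coefficients stay positive whenever $\rho_{60}$ and $\rho_{24}$ are below $1.37\rho_{20}$. The ratio $J^{\rm host}_{20}/\Delta$ then lies between its values for $S_\parallel=0$ and $S_\perp=0$. For equal form factors, this confines the intrinsic intensity at (1/2,1/2,3) to

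$$
1.48\,\Delta\le J^{\rm host}_{20}\le1.97\,\Delta , \tag{7}
$$

whatever the stacking, the in-plane spin direction or the platelet background.

The three reflections in (3) have already been scanned at $L=0$ (ref. 5), and they alone can discriminate between the two sources. The phase of Nd$_2$CuO$_4$ that scatters at (1/2,1/2,0), known as type II, has $S_\parallel=0$. For equal form factors it gives $J_{20}=J_{60}=5J_{24}$, which violates (3) because $2.08>1.82$. No choice of platelet moments can imitate it.

Equation (5) also limits the host's share of (1/2,1/2,0) to at most $(\rho_{20}/\rho_{60})J_{60}/J_{20}$. Matsuura *et al.*[5] describe the field effect at (3/2,3/2,0) as weak. In the limit $J_{60}/J_{20}\to0$, the whole (1/2,1/2,0) signal is spurious, and (3) forces the platelets to contribute $(1+r^{-2})J_{20}\approx1.30J_{20}$ at (1/2,3/2,0). An enhancement there, which was read as a strengthening of the residual Néel order[1,5], is then required of the secondary phase.

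The second result needs none of assumptions (i)–(iii). It requires only that a platelet retain the vertical glides $G_x$ and $G_y$, which preserve $z$ and so are compatible with any thickness, termination or surface relaxation. Let $\mathbf b(\mathbf r)$ be the magnetic field produced by the platelet's spin and orbital currents. In either twin, the glide normal to $y$ gives

$$
b_y(x+\tfrac12,-y,z)=-b_y(x,y,z),
$$

with the origin on the glide plane. At $\mathbf Q=(h,0,0)_c$, the Fourier transform therefore satisfies $b_y(\mathbf Q)=-e^{i\pi h}b_y(\mathbf Q)$, and vanishes for even $h$. In addition, $\nabla\cdot\mathbf b=0$ gives $b_x(\mathbf Q)=0$.

For neutrons polarized along the applied field, only $b_x$ and $b_y$ flip the spin, and coherent nuclear scattering does not[9]. The spin-flip amplitude of each platelet thus vanishes at (1/2,1/2,0), to all orders in the field and in the multipole expansion. In-plane host order is visible there only through $N_y$, and so is entirely spin-flip. Polarization analysis at this one reflection separates the two signals completely. It gives $S_\perp$, after which $\Delta$ at $L=0$ gives $S_\parallel$.

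The reflection (1/2,0,0) behaves in the opposite way. For odd $h$ and $k$ at $L=0$, the moments along the field cancel within every row of Table 1. Two moments parallel to the field therefore cannot explain this reflection. The in-plane components give, per cubic cell,

$$
\mathbf F=8\left(-s_hs_kt_0-s_ht_2\sin2\pi ku,\ \ t_1\cos2\pi hu,\ \ 0\right), \tag{8}
$$

where $s_n=\sin(\pi n/2)$. At (1/2,0,0), where $(h,k)=(1,-1)$, the component perpendicular to $\mathbf Q$ gives the intensity $32f^2(t_0+t_1\cos2\pi u+t_2\sin2\pi u)^2$, all of it spin-flip.

This canting needs no magnetic order. An isolated Kramers doublet with moment operator $\mu_a=\sum_b g_{ab}\sigma_b$ is polarized along $g^{\mathsf T}\hat{\mathbf z}$. With $\Gamma=gg^{\mathsf T}$, its moment is

$$
\mathbf m=\frac{\Gamma\hat{\mathbf z}}{\sqrt{\Gamma_{zz}}}\tanh\frac{\sqrt{\Gamma_{zz}}\,B}{k_BT}.
$$

Off-diagonal elements of $\Gamma$ thus produce the $t_j$ while preserving the $B/T$ scaling found in ref. 2. Non-collinear moments are known in ordered bixbyites[10], and field-induced canting through anisotropic site susceptibilities was analysed in general by Gukasov and Brown[11]. Here it supplies a control, because the same platelets must flip the neutron spin at (1/2,0,0) and leave it unchanged at (1/2,1/2,0).

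These results are analytical. I report no new data and have not re-analysed the published scans, so I give no value for the intrinsic moment of NCCO. Neither test is designed to detect a staggered host moment along $z$. I have also not bounded the corrections to (2) from aspherical form factors or distorted platelet faces; they could be calibrated on a reduced, non-superconducting crystal. The weak forbidden structural reflections seen at odd $h,k$ and $L=0$ (refs 3,5) indicate some distortion, but they violate only $G_z$, which the spin-flip extinction at (1/2,1/2,0) does not use. The two glides that it does use can be checked with X-rays, as they extinguish the entire $(\pm1/4,1/4,L)$ rods.

Under the stated conditions, the sum rule and the spin-flip extinction remove the (Nd,Ce)$_2$O$_3$ signal with no adjustable scale, and make the intrinsic field effect in NCCO a directly measurable quantity.

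1. Kang, H.J. *et al.* *Nature* **423**, 522–525 (2003).
2. Mang, P.K., Larochelle, S. & Greven, M. *Nature* **426**, 139–140 (2003).
3. Mang, P.K. *et al.* *Phys. Rev. B* **70**, 094507 (2004).
4. Kang, H.J. *et al.* *Nature* **426**, 140 (2003).
5. Matsuura, M. *et al.* *Phys. Rev. B* **68**, 144503 (2003).
6. Armitage, N.P., Fournier, P. & Greene, R.L. *Rev. Mod. Phys.* **82**, 2421–2487 (2010).
7. Dai, P. *et al.* Preprint cond-mat/0501120 (2005).
8. Hahn, T. (ed.) *International Tables for Crystallography* Vol. A, space group no. 206 (Kluwer, Dordrecht, 2002).
9. Moon, R.M., Riste, T. & Koehler, W.C. *Phys. Rev.* **181**, 920–931 (1969).
10. Moon, R.M., Koehler, W.C., Child, H.R. & Raubenheimer, L.J. *Phys. Rev.* **176**, 722–731 (1968).
11. Gukasov, A. & Brown, P.J. *J. Phys. Condens. Matter* **14**, 8831–8839 (2002).

**Table 1** Rare-earth sites and the most general paramagnetic moments for $B\parallel z$. Each entry gives the in-plane position $(x,y)$, followed by the moment. Type 0 is the $C_{3i}$ site, and types 1–3 are the $C_2$ sites with twofold axes along $x$, $y$ and $z$. The other 16 ions follow by body centring, with unchanged moments and, for even $h+k$, unchanged in-plane phases. Each row is generated from its first entry by the symmetry operations. Zeros arise where two operations send a site to the same place but give a moment component opposite signs: $G_y$ and $G_z$ for type 1; $G_x$ and the product of $G_z$ with the centring for type 2; and $G_x$ and $G_y$ for type 3.

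| Type | Height $z$ | Site 1 | Site 2 | Site 3 | Site 4 |
|---|---|---|---|---|---|
| 0 | $\frac14$ | $(\frac14,\frac14)$: $(t_0,t_0',m_0)$ | $(\frac34,\frac34)$: $(t_0,-t_0',m_0)$ | $(\frac14,\frac34)$: $(-t_0,t_0',m_0)$ | $(\frac34,\frac14)$: $(-t_0,-t_0',m_0)$ |
| 1 | $\frac14$ | $(u,0)$: $(0,t_1,m_1)$ | $(u+\frac12,0)$: $(0,-t_1,m_1)$ | $(\frac12-u,\frac12)$: $(0,t_1,m_1)$ | $(-u,\frac12)$: $(0,-t_1,m_1)$ |
| 2 | $0$ | $(\frac14,u)$: $(t_2,0,m_2)$ | $(\frac34,-u)$: $(t_2,0,m_2)$ | $(\frac14,u+\frac12)$: $(-t_2,0,m_2)$ | $(\frac34,\frac12-u)$: $(-t_2,0,m_2)$ |
| 3 | $u,u,-u,-u$ | $(0,\frac14)$: $(0,0,m_3)$ | $(\frac12,\frac34)$: $(0,0,m_3)$ | $(0,\frac34)$: $(0,0,m_3)$ | $(\frac12,\frac14)$: $(0,0,m_3)$ |
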